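# Disjoint strict singularity of inclusions of symmetric spaces by summing level sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astashkin proved that a symmetric space $E$ on $[0,1]$ is included in another, $F$, and that the inclusion is disjointly strictly singular, whenever the quotient of their fundamental functions has positive lower dilation index. We prove this in a few lines from the axioms of a symmetric space. The hypothesis makes the $F$-norms of the indicators of the sets $\{|x|>n\}$ decay like $n^{-1-u}$, and we add them up. The proof uses no rearrangements, integrals, auxiliary spaces or embedding theorems, and it gives the sharp order of decay on small supports. We also give short proofs of the accompanying endpoint theorem and counterexample.

## 1. The theorem and its earlier proofs

Let $\mu$ be Lebesgue measure on $[0,1]$. A *symmetric space* is a nonzero Banach space $E$ of measurable functions on $[0,1]$, identified when equal almost everywhere, with two properties:

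* If $y\in E$ and $|x|\le |y|$, then $x\in E$ and $\|x\|_E\le\|y\|_E$.
* If $y\in E$ and $|x|$, $|y|$ have the same distribution, then $x\in E$ and $\|x\|_E=\|y\|_E$.

Neither separability nor the Fatou property is assumed.

Throughout, $E$ and $F$ are symmetric spaces with *fundamental functions* $\varphi$ and $\psi$:
$$
\|\chi_A\|_E=\varphi(\mu(A)),\qquad \|\chi_A\|_F=\psi(\mu(A)).
$$
In particular, $\varphi(0)=\psi(0)=0$. As in [1], we take $\varphi$ and $\psi$ to be concave on $(0,1]$. The proof of Theorem 1 uses only the consequence that $\varphi(t)/t$ is nonincreasing, which in fact holds for every fundamental function.

A bounded inclusion $E\subset F$ is *disjointly strictly singular* (DSS) if it is not an isomorphism on the closed span of any sequence of nonzero disjointly supported functions. The notion is due to Hernández and Rodríguez-Salinas [5].

Put $r=\psi/\varphi$. Its dilation function for $0<\lambda\le1$ and its lower dilation index are
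$$
\mathcal M_r(\lambda)=\sup_{0<s\le1}\frac{r(\lambda s)}{r(s)},
\qquad
\gamma_r=\lim_{\lambda\to0}\frac{\ln\mathcal M_r(\lambda)}{\ln\lambda}.
$$

**Theorem 1.** *If $\gamma_{\psi/\varphi}>0$, then $E\subset F$ and the inclusion is DSS. More precisely, there is a constant $K$, depending only on $\varphi$ and $\psi$, such that*
$$
\|x\|_F\le K\,\frac{\psi(h)}{\varphi(h)}\,\|x\|_E \tag{1}
$$
*whenever $x\in E$, $0<h\le1$ and $\mu\{x\ne0\}\le h$.*

The first sentence is the main theorem of Astashkin [1, Theorem 5]. Estimate (1) is optimal up to $K$ for every $h$, as $x=\chi_{(0,h)}$ shows.

### Previous work

The earlier arguments known to me pass through the Marcinkiewicz and Lorentz spaces, with norms
$$
\|x\|_{M_\varphi}=\sup_{0<t\le1}\frac{\varphi(t)}{t}\int_0^t x^*(s)\,ds,
\qquad
\|x\|_{\Lambda_\psi}=\int_0^1x^*\,d\psi .
$$
Here $x^*$ is the decreasing rearrangement of $|x|$. The space $M_\varphi$ is denoted $M(\tilde\varphi)$ in [1]. These arguments use the embedding theorems $E\subset M_\varphi$ and $\Lambda_\psi\subset F$ [7, Theorems II.5.7 and II.5.5].

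Astashkin [1] constructs a further space $M_\rho$ between $M_\varphi$ and $\Lambda_\psi$, with $\rho/\varphi\to0$ at zero. The construction uses the tails of a convergent series, a recursive regularization, dilation estimates and a concave majorant. He then applies a separate DSS theorem for Marcinkiewicz spaces.

García del Amo, Hernández, Sánchez and Semenov [4] obtained the more general sufficient condition
$$
\int_0^1 (t/\varphi(t))'\,\psi'(t)\,dt<\infty
$$
in the nondegenerate case, again through the inclusion $M_\varphi\subset\Lambda_\psi$.

Inclusions whose norm on functions of small support tends to zero are called *strict* or *almost compact*. They were studied by Slavíková [9], including for these endpoint spaces, and by Astashkin and Semenov [3]. It is standard that they are DSS; see, for example, [6]. My descriptions of [4] and [9] are from memory, and no proof below depends on them.

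The shortest argument I can assemble from this theory skips $M_\rho$ and writes, for $\mu\{x\ne0\}\le h$,
$$
\|x\|_F\le\|x\|_{\Lambda_\psi}
\le\|x\|_E\int_0^h\frac{d\psi}{\varphi}
\le\|x\|_E\int_0^h r(t)\,\frac{dt}{t}.
$$
Estimating the last integral also leads to (1). But the first inequality is the embedding theorem $\Lambda_\psi\subset F$, and it carries the work. Its usual proof sets up rearrangements and the Lorentz norm, decomposes finite-valued functions into layers, proves that these functions are dense in $\Lambda_\psi$, and passes to a limit in $F$.

### What is new

The contribution is the proof. The index condition implies a power inequality between $\psi$ and $\varphi$, namely (3) below. It then suffices to round $|x|$ up to an integer and apply the triangle inequality.

Of the streamlined argument above, only one decomposition into layers and one use of completeness remain. The rearrangements, the Lorentz space, the density and embedding theorems, and the integral estimates are all removed. No external result replaces them.

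The tools are classical. Chebyshev's inequality and summation over level sets give the textbook proof that weak $L_p$ embeds in $L_1$ on a finite measure space for $p>1$. Level sets are also used, with a Young-type inequality, for almost compact embeddings between Orlicz and Lorentz spaces in [8].

Section 2 is the complete proof of Theorem 1. Sections 3 and 4 treat two companion results of [1] and are not needed for it.

## 2. Proof of Theorem 1

We first spell out two immediate consequences of the definitions.

**(a) The hypothesis.** There are $u,C>0$ such that
$$
r(t)\le C\,(t/h)^u\,r(h)\qquad(0<t\le h\le1). \tag{2}
$$
Indeed, if $0<u<\gamma_r$, then $\mathcal M_r(\lambda)\le\lambda^u$ for all $\lambda$ below some $\lambda_0\in(0,1)$. For the remaining $\lambda\le1$, the inequalities $\psi(\lambda s)\le\psi(s)$ and $\varphi(\lambda s)\ge\lambda\varphi(s)$ give $\mathcal M_r(\lambda)\le1/\lambda_0$. So $C=\lambda_0^{-1-u}$ works.

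**(b) The triangle inequality for series.** Suppose that $x$ is measurable, $|x|\le\sum_n f_n$ a.e., $0\le f_n\in F$ and $\sum_n\|f_n\|_F<\infty$. Then $x\in F$ and $\|x\|_F\le\sum_n\|f_n\|_F$.

Indeed, the partial sums $S_m$ converge in $F$ to some $S$ with $\|S\|_F\le\sum_n\|f_n\|_F$. For $m\ge N$ we have $(S_N-|S|)^+\le|S_m-S|$. Taking norms and letting $m\to\infty$ gives $S_N\le|S|$ a.e. Hence $|x|\le|S|$.

**Proof of the theorem.** For $0<t\le h$ we have $t/h\le\varphi(t)/\varphi(h)$, so (2) gives
$$
\frac{\psi(t)}{\psi(h)}\le C\left(\frac{\varphi(t)}{\varphi(h)}\right)^{1+u}. \tag{3}
$$
This also holds for $t=0$.

Let $0\ne x\in E$ with $\mu\{x\ne0\}\le h$, and scale $x$ so that $\|x\|_E=\varphi(h)$. Put $A_n=\{|x|>n\}$ for $n\ge0$. All these sets have measure at most $h$. For $n\ge1$, the inequality $n\chi_{A_n}\le|x|$ gives $\varphi(\mu(A_n))\le\varphi(h)/n$. By (3),
$$
\|\chi_{A_n}\|_F\le C\,n^{-1-u}\,\psi(h)\qquad(n\ge1).
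$$
Since $|x|\le\lceil|x|\rceil=\sum_{n\ge0}\chi_{A_n}$, we obtain from (b) that $x\in F$ and
$$
\|x\|_F\le K\psi(h),\qquad K=1+C\sum_{n\ge1}n^{-1-u}.
$$
This is (1). Taking $h=1$ shows that $E\subset F$ boundedly.

If $x_k\in E$ are nonzero and disjoint, the measures $h_k$ of their supports have sum at most $1$, so $h_k\to0$. By (1) and (2),
$$
\frac{\|x_k\|_F}{\|x_k\|_E}\le K\,r(h_k)\le KC\,r(1)\,h_k^u\longrightarrow0 .
$$
Thus the inclusion is not an isomorphism on their closed span. ∎

## 3. The same argument without an index condition

The proof needs only a summable bound for the level sets. Put
$$
\tau_n=\mu\{t\in(0,1]:\varphi(t)\le1/n\}\qquad(n\ge1).
$$

**Proposition 2.** *If $\psi(0+)=0$ and $\sum_{n\ge1}\psi(\tau_n)<\infty$, then $E\subset F$ and the inclusion is DSS.*

**Proof.** Let $\|x\|_E=1$ and $\mu\{x\ne0\}\le h$, and put $A_n=\{|x|>n\}$. For $n\ge1$ we have $\varphi(\mu(A_n))\le1/n$, so $\mu(A_n)\le\min(h,\tau_n)$. By (b), $x\in F$ and
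$$
\|x\|_F\le\psi(h)+\sum_{n\ge1}\min\{\psi(h),\psi(\tau_n)\}.
$$
The right side is finite for $h=1$, and it tends to $0$ as $h\to0$ by dominated convergence for series. Conclude as in Theorem 1. ∎

This recovers the endpoint theorem from which Astashkin deduced his main result. The hypothesis $\delta_\varphi<1$ on the upper dilation index means that, for some $a<1$ and $D>0$,
$$
\varphi(t)/\varphi(s)\le D\,(t/s)^a\qquad(0<s\le t\le1).
$$

**Corollary 3** ([1, Theorem 4]). *Suppose that $\psi(t)/\varphi(t)\to0$ as $t\to0$, that $\delta_\varphi<1$, and that $M_\varphi\subset\Lambda_\psi$. Then this inclusion is DSS.*

**Proof.** The first hypothesis gives $\psi(0+)=0$. The function $g=1/\varphi$ is nonincreasing, and the second hypothesis gives
$$
\int_0^t g(s)\,ds\le\frac{D}{1-a}\,\frac{t}{\varphi(t)}.
$$
Thus $g\in M_\varphi\subset\Lambda_\psi$. If $0<t<\tau_n$, then $n\le g(t)$, so $\sum_{n\ge1}\chi_{(0,\tau_n)}\le g$. Integrating against $d\psi$ yields
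$$
\sum_{n\ge1}\psi(\tau_n)\le\|g\|_{\Lambda_\psi}<\infty.
$$
Apply Proposition 2 to $M_\varphi$ and $\Lambda_\psi$, whose fundamental functions are $\varphi$ and $\psi$. ∎

## 4. A short counterexample

Astashkin also showed that the hypothesis of Theorem 1 cannot be weakened to $\psi/\varphi\to0$. His construction, used again in [2], builds $F$ as an intersection of infinitely many specially chosen Lorentz spaces. One can instead take $F=L_2$.

**Theorem 4** (cf. [1, Theorem 3]). *There is a symmetric space $E\subset F=L_2$ such that $\psi(t)/\varphi(t)\to0$ as $t\to0$, but the inclusion is not DSS.*

**Proof.** Here $\psi(t)=\sqrt t$. Let $\varphi(t)=\sqrt{t\ln(e/t)}$. This function is increasing and concave, being the square root of such a function. Also $\varphi\ge\psi$ and $\psi/\varphi\to0$ at zero. Set
$$
E=M_\varphi\cap L_2,\qquad \|x\|_E=\max\{\|x\|_{M_\varphi},\|x\|_2\}.
$$
This is a symmetric space with fundamental function $\max(\varphi,\psi)=\varphi$.

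The decreasing function $g=1/\varphi$ satisfies $\|g\|_{M_\varphi}\le2$, because
$$
\int_0^t g(s)\,ds\le\frac1{\sqrt{\ln(e/t)}}\int_0^t\frac{ds}{\sqrt s}=\frac{2t}{\varphi(t)}.
$$
For $n\ge0$, put $s_n=\exp(1-e^n)$ and $x_n=g\chi_{(s_{n+1},s_n]}$. These functions are disjoint, and
$$
\|x_n\|_2^2=\int_{s_{n+1}}^{s_n}\frac{dt}{t\ln(e/t)}
=\ln\ln\frac e{s_{n+1}}-\ln\ln\frac e{s_n}=1.
$$
Every finite sum $x=\sum a_nx_n$ satisfies $|x|\le(\max_n|a_n|)\,g$. Hence
$$
\|x\|_{M_\varphi}\le2\max_n|a_n|\le2\|x\|_2 .
$$
Therefore $\|x\|_2\le\|x\|_E\le2\|x\|_2$ on the span of the $x_n$, and so on its closure in $E$. The inclusion is not DSS. ∎
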